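\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\S}{\mathbf{S}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Skew Loops, Caps, and Saddles]{Skew Loops, Convex Caps, and Saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed space curve is skew if no two of its tangent lines are parallel. Ghomi and Solomon characterized the quadrics, among $C^2$ surfaces with a point of positive curvature, by the absence of skew loops. We prove: \emph{A connected $C^1$ surface with a convex cap has no skew loops if and only if it is quadric.} We also prove: \emph{A simply connected saddle whose Gauss map embeds it in an open hemisphere never has a skew loop.} So the characterization holds with one derivative, but fails in negative curvature. This answers two questions of those authors.
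\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the surfaces in $\R^3$ on which every closed curve has two parallel tangent lines. Closed curves with no such pair, or \emph{skew loops}, go back to Segre \cite{segre}. Ghomi and Solomon \cite[Theorem 1.1]{GS} proved that a connected $C^2$ surface with a point of positive curvature is free of $C^2$ skew loops exactly when it lies on a quadric. Both implications have since been extended. Tabachnikov \cite{tab} treated quadrics of every signature, Ghomi \cite{ghomi} excluded $C^1$ skew loops on ellipsoids, and Sha and Solomon \cite{SS} excluded them on all level sets of nondegenerate quadratic forms. In the other direction, Solomon \cite{sol12} showed that a complete connected $C^2$ surface without skew loops which crosses some plane along an oval is a cylinder or a quadric.

These results leave open two questions from \cite[Appendix B]{GS}. Does the characterization of quadrics have a $C^1$ version? Does it hold at a point of negative curvature?

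For the first question we need a substitute for positive curvature. A \emph{convex cap} of an immersed surface is an open piece which, in suitable affine coordinates, is the graph of a convex function with a strict minimum. A $C^2$ surface has one around each point of positive curvature.

\begin{thm}\label{thm:main}
Let $F\colon M\to\R^3$ be a $C^k$ immersion of a connected surface, $1\le k\le\infty$, which has a convex cap. The following are equivalent:
\begin{enumerate}
\item $F(M)$ lies on a quadric.
\item The surface carries no $C^1$ skew loop.
\item The surface carries no $C^k$ skew loop.
\end{enumerate}
\end{thm}

Here a loop on the surface means $F\circ\gamma$, with $\gamma$ an immersed loop in $M$. The case $k=2$ contains the theorem of \cite{GS}, and $k=1$ is the least regularity for which tangent planes vary continuously. Nothing beyond $C^1$ is assumed away from the cap, not even convexity. A closed convex surface has a cap around any point farthest from the origin, so we obtain:

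\begin{cor}
A closed convex $C^1$ surface carries a skew loop unless it is an ellipsoid. In particular, a cylinder capped by hemispheres carries one.\qed
\end{cor}

The capped cylinder is the test case proposed in \cite[Appendix B]{GS}. The second question has the opposite answer, and for a very general reason.

\begin{thm}\label{thm:saddle}
Let $F\colon\R^2\to\R^3$ be a $C^1$ immersion whose Gauss map is injective, reverses orientation, and takes its values in an open hemisphere. Then the surface carries no $C^1$ skew loop.
\end{thm}

For a $C^2$ surface, the Gauss map is an orientation reversing local diffeomorphism wherever the curvature $K$ is negative. The two theorems therefore settle the local problem at every point where $K\ne0$:

\begin{cor}
Let $p$ be a point of a $C^2$ surface with $K(p)\neq0$. Some neighborhood of $p$ is free of skew loops if and only if $K(p)<0$ or the surface is quadric near $p$.\qed
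\end{cor}

Theorem \ref{thm:saddle} applies to any graph over a simply connected domain whose gradient is injective and reverses orientation. This gives complete examples:

\begin{cor}
No skew loop lies on the graph $z=xy+g(x)$, for any $g\in C^1(\R)$, or on the graph $z=u(x)-v(y)$, when $u'',v''>0$. In particular, the cubic $z=xy+x^3$ is a complete, negatively curved, non-quadric surface without skew loops.\qed
\end{cor}

The closest earlier statement we know is an announcement of Solomon \cite{sol10}: near a point of negative curvature, small ellipses that are not too eccentric cannot be perturbed into skew loops. Theorem \ref{thm:saddle} places no restriction on the loop.

Section \ref{sec:prelim} gives a test for skewness that involves only first derivatives. In Section \ref{sec:saddle} we prove Theorem \ref{thm:saddle} by showing that a skew loop would produce a Legendrian unknot violating Bennequin's inequality. Sections \ref{sec:asym} and \ref{sec:quadric} show that a cap without skew loops is quadric near its lowest point. In the $C^1$ setting, this does not propagate by continuity of curvature. Section \ref{sec:corner} propagates it instead by probing the surface with the corner of a curve of constant width. Three appendices contain examples, open problems, and notes on the origins of the methods.

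\section{Preliminaries: Skew Loops on Graphs}\label{sec:prelim}

We write $\S^1=\R/2\pi$ and
\[
n(\theta):=(\cos\theta,\sin\theta),\qquad e(\theta):=(-\sin\theta,\cos\theta).
\]
Let $f$ be a $C^1$ function on an open set $U\subset\R^2$, with gradient $D$. An immersed loop $\gamma$ in $U$ has $\gamma'=|\gamma'|\,e(\theta)$ for a continuous $\theta\colon\S^1\to\S^1$. The loop above it on the graph has velocity $|\gamma'|\,\big(e(\theta),D(\gamma)\cdot e(\theta)\big)$. Its tangent directions are thus recorded by the curve
\begin{equation}\label{eq:T}
T:=\big(\theta,\;D(\gamma)\cdot e(\theta)\big)
\end{equation}
in the cylinder $\S^1\times\R$. Let $T^*$ be the image of $T$ under $(\theta,m)\mapsto(\theta+\pi,-m)$.

\begin{note}\label{note:T}
The loop on the graph is skew if and only if $T$ is injective and disjoint from $T^*$. Affine changes of coordinates in $\R^3$ preserve skewness.
\end{note}

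Skewness is not an open condition in the $C^1$ topology. It becomes stable for loops that lie over convex curves. If $\Omega\subset U$ is a convex body, call $(\theta,p,q)$ an \emph{antipodal triple} when $n(\theta)$ is an outer normal of $\Omega$ at $p$, and $-n(\theta)$ is one at $q$. Put
\begin{equation}\label{eq:G}
G(\theta,p,q):=\big(D(p)-D(q)\big)\cdot e(\theta).
\end{equation}

\begin{lem}\label{lem:test}
If $G$ is positive on all antipodal triples of $\Omega$, or negative on all of them, then the graph of $f$ carries a skew loop which is as smooth as $f$.
\end{lem}

\begin{proof}
Approximate $\Omega$ in the Hausdorff metric by convex bodies $\Omega_j$ with $C^\infty$ positively curved boundaries. Limits of antipodal triples of the $\Omega_j$ are antipodal triples of $\Omega$. So for large $j$, $G$ has no zero on the triples of $\Omega_j$. Parametrize $\partial\Omega_j$ by $\theta$. Then $T$ and $T^*$ are graphs over $\S^1$, and the difference of their heights is $G$. Now use Note \ref{note:T}.
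\end{proof}

On a quadric, $G$ comes from a symmetric function of two points.

\begin{lem}\label{lem:potential}
Suppose the graph of $f$ lies on the quadric $\{\Phi=0\}$, and let $\lambda(x):=-\Phi_z(x,f(x))$. Then there is a function $P(p,q)=P(q,p)$ with
\[
\nabla_pP=\lambda(q)\big(D(p)-D(q)\big).
\]
\end{lem}

\begin{proof}
Let $X,Y$ be the points of the graph over $p,q$, let $\Phi_2$ be the quadratic part of $\Phi$, and set $P(p,q):=\Phi_2(X-Y)$. Expanding $\Phi(X)=0$ about $Y$ gives
\[
P(p,q)=-d\Phi_Y(X-Y)=\lambda(q)\big(f(p)-f(q)-D(q)\cdot(p-q)\big).\qedhere
\]
\end{proof}

\begin{note}\label{note:types}
A quadric that contains a $C^1$ convex cap is an ellipsoid, an elliptic paraboloid, or a hyperboloid of two sheets, and so has positive curvature. Indeed, any other quadric containing a surface is a union of lines. A $C^1$ surface inside it can neither pass through the vertex of a cone nor turn from one plane into another, so it contains a segment through each of its points. A cap has no segment through its lowest point.
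\end{note}

\begin{proof}[\textbf{Proof of $1\Rightarrow2\Rightarrow3$ in Theorem \ref{thm:main}}]
By \cite[Theorem 1.1]{SS}, no $C^1$ skew loop lies on a level set of a nondegenerate quadratic form. By Note \ref{note:types}, this leaves the paraboloid $z=|x|^2/2$, where $D(x)=x$. Given a loop $\gamma$ in the plane, take two points $p,q$ of $\gamma$ at maximal distance. The tangents of $\gamma$ at $p$ and $q$ are both orthogonal to $p-q=D(p)-D(q)$, so the tangents above them are parallel. The implication $2\Rightarrow3$ is trivial.
\end{proof}

\section{Nonexistence of Skew Loops on Saddles}\label{sec:saddle}

Give the solid torus $W:=\R^2\times\S^1$ the contact form $\alpha:=n(\theta)\cdot dx$, and orient it by
\[
\alpha\wedge d\alpha=-dx_1\wedge dx_2\wedge d\theta.
\]
An immersed plane loop $\gamma$ with $\gamma'=|\gamma'|e(\theta)$ has the \emph{lift} $L:=(\gamma,\theta)$ in $W$. When $\gamma$ is smooth, $L$ is Legendrian, that is, tangent to $\ker\alpha$. We write $L_a:=(\gamma,\theta+a)$. In this section \emph{isotopy} means compactly supported, ambient, topological isotopy.

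We use two facts from contact topology; see \cite{geiges} for both. Recall that $\tb(K)$ is the linking number of a Legendrian knot $K$ with its push-off along a vector field tangent to the contact planes and transverse to $K$. The first fact is that any two Legendrian knots have contactomorphic neighborhoods, by a map taking one knot to the other. The second is:

\begin{thm}[Bennequin \cite{ben}]\label{thm:ben}
Every smooth Legendrian unknot in the standard contact $\R^3$ has $\tb\le-1$.
\end{thm}

The core $\{0\}\times\S^1$ of $W$ is Legendrian, and dilations of $\R^2$ preserve $\ker\alpha$. So for any $R$, the first fact gives a contact embedding of $\{|x|<R\}\times\S^1$ in the standard $\R^3$ that takes the core to the standard Legendrian unknot, which has $\tb=-1$. We take $R$ large enough to accommodate the finitely many loops and isotopies used below. Knot types, linking numbers, and $\tb$ are all measured in $\R^3$ through this embedding.

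For an integer $\nu$, let $Y_\nu$ be the link with components $\theta\mapsto(\pm e(\nu\theta),\theta)$.

\begin{lem}\label{lem:Y}
The components of $Y_\nu$ are unknots with linking number $-\nu$.
\end{lem}

\begin{proof}
Each component is isotopic to the core. The components of $Y_1$ are opposite push-offs of the core along the contact planes, so their linking number is $-1$. Raising $\nu$ by one inserts a full twist. This twist is right-handed for $dx_1\wedge dx_2\wedge d\theta$, hence left-handed for our orientation, and it lowers the linking number by one.
\end{proof}

\begin{lem}\label{lem:tb}
If $\gamma$ is smooth and $L\cup L_\pi$ is embedded, then $\tb(L)\ge\lk(L,L_\pi)$.
\end{lem}

\begin{proof}
The hypothesis makes the self-intersections of $\gamma$ transverse, and so finite in number. The field $\partial_\theta$ lies in $\ker\alpha$ and is transverse to $L$. Hence $\tb(L)=\lk(L,L_a)$ for small $a>0$.

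Now let $a$ increase to $\pi$. The loop $L_a$ passes through $L$ exactly when $\gamma(s)=\gamma(t)$ and $\theta(s)=\theta(t)+a$ for some $s\ne t$. View this event in the projection to $\R^2$, with $\theta$ as height. A strand of $L_a$ with direction $e(\theta(t))$ moves from below to above a strand of $L$ with direction $e(\theta(t)+a)$. Since
\[
\det\big(e(\theta(t)),e(\theta(t)+a)\big)=\sin a>0,
\]
the crossing changes from left-handed to right-handed with respect to $dx_1\wedge dx_2\wedge d\theta$. In our orientation, each such event therefore lowers $\lk(L,L_a)$ by one.
\end{proof}

The next lemma lets us apply this to loops that are only $C^1$.

\begin{lem}\label{lem:smooth}
Suppose $\gamma$ is $C^1$ and $L\cup L_\pi$ is embedded. Let $\tilde L=(\tilde\gamma,\tilde\theta)$ be the lift of a smooth loop sufficiently $C^1$-close to $\gamma$. Then $\tilde L\cup\tilde L_\pi$ is embedded, $\tilde L$ is isotopic to $L$, and $\lk(\tilde L,\tilde L_\pi)=\lk(L,L_\pi)$.
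\end{lem}

\begin{proof}
Since $\tilde L$ is uniformly close to $L$, it misses $\tilde L_\pi$, and the linking numbers agree. All loops $C^1$-close to $\gamma$ are injective on parameter intervals of some fixed length. Together with uniform closeness to $L$, this makes each of the $C^1$ loops $\big((1-s)\gamma+s\tilde\gamma,\tilde\theta\big)$, $0\le s\le1$, an embedding. By isotopy extension, $\tilde L$ is isotopic to $(\gamma,\tilde\theta)$.

To move $L$ to $(\gamma,\tilde\theta)$, fix finitely many smooth compactly supported functions $b_i$ on $W$ whose sum is $1$ along $L$. Choose them so that $b_i\circ L$ is supported in a closed arc $J_i$ on which $\gamma$ is injective. By Tietze's theorem there are continuous $u_i\colon\R^2\to\R$ with $u_i\circ\gamma=\tilde\theta-\theta$ on $J_i$ and $|u_i|\le\max|\tilde\theta-\theta|$. The function $u:=\sum b_i(x,\theta)u_i(x)$ equals $\tilde\theta-\theta$ along $L$, and $|\partial_\theta u|<1$ once $\tilde\gamma$ is close enough to $\gamma$. So $(x,\theta)\mapsto(x,\theta+su)$ is the required isotopy.
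\end{proof}

Skewness determines the link $L\cup L_\pi$ almost completely.

\begin{prop}\label{prop:link}
Let $F$ be as in Theorem \ref{thm:saddle}, and let $F\circ\gamma$ be a $C^1$ skew loop. Then $L\cup L_\pi$ is embedded. It is isotopic either to a trivial link in a small ball, or to $Y_{-1}$ with both components oriented the same way around $\S^1$.
\end{prop}

\begin{proof}
After a rotation, the normal $N=F_{x_1}\times F_{x_2}/|F_{x_1}\times F_{x_2}|$ lies in the upper hemisphere. Write $F=(F^0,z)$, with $F^0\colon\R^2\to\R^2$. Then $\det dF^0>0$, and $dz=D\cdot dF^0$ defines a continuous map $D\colon\R^2\to\R^2$. Since $N=(-D,1)/\sqrt{1+|D|^2}$, the map $D$ is injective and reverses orientation. Let $e(\vartheta)$ be the direction of $(F^0\circ\gamma)'$. Note \ref{note:T} holds for $F\circ\gamma$, with $T=(\vartheta,D(\gamma)\cdot e(\vartheta))$. We now move $L\cup L_\pi$ in three steps.

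\emph{Step 1.} The map $dF^0\colon\R^2\to GL^+(2,\R)$ is homotopic to the constant identity map. Cut off such a homotopy outside a disc containing $\gamma$, and let it act on directions. This gives an isotopy of $W$ which commutes with $\theta\mapsto\theta+\pi$ and takes $L$ to $(\gamma,\vartheta)$.

\emph{Step 2.} Let $\sigma(x_1,x_2):=(-x_1,x_2)$, and let $\sigma$ act on $W$ through the first factor. The embedding $\sigma\circ D$ preserves orientation. By the Schoenflies theorem, its restriction to a closed disc containing $\gamma$ extends to a compactly supported homeomorphism of $\R^2$. By Alexander's trick, that homeomorphism is isotopic to the identity. So our link is isotopic to $\sigma(\Lambda\cup\Lambda_\pi)$, where
\[
\Lambda:=(D\circ\gamma,\vartheta),\qquad\Lambda_\pi:=(D\circ\gamma,\vartheta+\pi).
\]

\emph{Step 3.} Use coordinates $(\theta,m,y)$ on $W$, where $x=m\,e(\theta)+y\,n(\theta)$. Forgetting $y$ maps $\Lambda$ to $T$ and $\Lambda_\pi$ to $T^*$, and these are disjoint Jordan curves. In particular the link is embedded, and is the graph of a continuous function $y$ over $T\cup T^*$. Extend this function to the cylinder with compact support. Sliding along the $y$-lines, we may then move the link into the cylinder $\{y=0\}$.

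The curves $T$ and $T^*$ are homotopic in this cylinder. If they are contractible, the Schoenflies theorem gives an isotopy of the cylinder taking them to two round circles in a small disc. Otherwise it gives one taking them to the circles $m=\pm1$, both traversed in the same direction. Either isotopy extends to $W$ by a cutoff in $y$. So $\Lambda\cup\Lambda_\pi$ is isotopic to a trivial link or to $Y_1$. Finally $\sigma(e(\theta))=e(-\theta)$, so $\sigma(Y_1)=Y_{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:saddle}}]
Suppose $F\circ\gamma$ is skew. By Proposition \ref{prop:link} and Lemma \ref{lem:Y}, $L$ is unknotted and $\lk(L,L_\pi)$ is $0$ or $1$. Lemma \ref{lem:smooth} gives a smooth Legendrian lift $\tilde L$ with the same two properties. (A smooth knot that is topologically trivial is smoothly trivial.) Lemma \ref{lem:tb} then gives $\tb(\tilde L)\ge0$, contrary to Theorem \ref{thm:ben}.
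\end{proof}

\begin{note}
If the Gauss map preserves orientation, the reflection $\sigma$ is absent, and $Y_1$ replaces $Y_{-1}$. Its linking number is $-1$, which Bennequin's inequality just allows. This is where the argument separates caps from saddles.
\end{note}

\section{Asymmetric Convex Sections}\label{sec:asym}

Throughout this section and the next, $f$ is a convex $C^1$ function on a convex open set $U\subset\R^2$. Call an affine function $\ell$, or the plane $z=\ell(x)$, \emph{admissible} if the \emph{section} $\{f\le\ell\}$ is a compact subset of $U$ and $f<\ell$ somewhere. By convexity this is an open condition on $\ell$. The boundary of a section is a $C^1$ convex curve, which may contain segments.

\begin{prop}[Section Lemma]\label{prop:section}
If some admissible section is not centrally symmetric, then the graph of $f$ carries a skew loop which is as smooth as $f$.
\end{prop}

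We will perturb the section by a concave function, so that it stays convex and Lemma \ref{lem:test} applies. Let $\Gamma$ be a closed convex $C^1$ curve, with counterclockwise arclength $s$ and outer normal $n(\theta_x)$ at $x\in\Gamma$.

\begin{lem}\label{lem:concave}
Let $\phi\in C^\infty(\S^1)$ satisfy $\int_\Gamma\phi(\theta_x)\,ds=0$. Then there is a concave Lipschitz function $u$ on $\R^2$ with $du/ds=\phi(\theta_x)$ along $\Gamma$.
\end{lem}

\begin{proof}
Choose $z\colon\Gamma\to\R$ with $dz/ds=\phi(\theta_x)$. For $x\in\Gamma$, define the affine function
\[
\ell_x(y):=z(x)+\phi(\theta_x)\,e(\theta_x)\cdot(y-x)+C\,n(\theta_x)\cdot(x-y).
\]
It suffices to find $C$ such that $\ell_x\ge z$ on $\Gamma$ for all $x$, for then $u:=\min_x\ell_x$ extends $z$. Move $y$ along $\Gamma$ from $x$ in either direction, and write $\theta_y=\theta_x+t$. Then
\[
\frac{d}{ds}(\ell_x-z)=\phi(\theta_x)\cos t-\phi(\theta_x+t)+C\sin t .
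\]
The first two terms together are $O(|t|)$, uniformly in $x$. So for large $C$ the derivative has the sign of $t$ while $|t|\le\pi/2$, and $\ell_x\ge z$ in that range. On the compact set of pairs $x,y$ whose normals differ by at least $\pi/2$, the quantity $n(\theta_x)\cdot(x-y)$ is positive, because $\Gamma$ has a unique normal at $y$. Enlarging $C$ handles these pairs too.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:section}}]
Subtracting $\ell$, we may assume that the section is $\Omega=\{f\le0\}$. Let $\Gamma:=\partial\Omega$, on which $D\ne0$. A plane convex body is determined up to translation by the image of arclength under $x\mapsto\theta_x$ (Minkowski; see \cite{schneider}). As $\Omega$ is not a translate of $-\Omega$, this measure is not invariant under $\theta\mapsto\theta+\pi$. So some smooth $\phi_0$ with $\phi_0(\theta+\pi)=-\phi_0(\theta)$ has nonzero integral against it. Adding a suitable multiple of $\phi_0$ to $1$, we get $\phi$ with
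\[
\int_\Gamma\phi(\theta_x)\,ds=0,\qquad\phi(\theta)+\phi(\theta+\pi)=2 .
\]
Take $u$ from Lemma \ref{lem:concave}. For small $\eps>0$, the set $\Omega_\eps:=\{f\le\eps u\}$ is a convex body in a fixed compact subset of $U$. We claim that $G>0$ on all its antipodal triples when $\eps$ is small enough. Lemma \ref{lem:test} will then finish the proof.

The convex function $f-\eps u$ takes negative values. So each outer normal of $\Omega_\eps$ at a point $p$ is a positive multiple of $D(p)-\eps v$, for some supergradient $v$ of $u$ at $p$ \cite[Corollary 23.7.1]{rock}. An antipodal triple therefore satisfies
\[
G(\theta,p,q)=\eps\,(v-v')\cdot e(\theta),
\]
where $v,v'$ are supergradients at $p,q$.

If the claim fails, let $\eps\to0$ along triples with $G\le0$, and pass to a convergent subsequence of $(\theta,p,q,v,v')$. In the limit $p,q\in\Gamma$ have outer normals $\pm n(\theta)$, the vectors $v,v'$ are still supergradients, and $(v-v')\cdot e(\theta)\le0$. But $u$ is differentiable along $\Gamma$, so $v\cdot e(\theta)=\phi(\theta)$ and $v'\cdot e(\theta+\pi)=\phi(\theta+\pi)$. Hence $(v-v')\cdot e(\theta)=2$, a contradiction.
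\end{proof}

\section{Quadricity of Caps with Symmetric Sections}\label{sec:quadric}

The result of this section is a case of a theorem of Olovjanischnikoff (see the discussion in \cite[Section 5]{GS}). We include a short proof for $C^1$ caps.

\begin{lem}\label{lem:ellipse}
If all admissible sections are centrally symmetric, then all are bounded by ellipses.
\end{lem}

\begin{proof}
We may assume that the section in question is bounded by $\Gamma=\{f=0\}$ and centered at $0$. Fix $a\in\R^2$. For small $\eps$, the curve $\Gamma_\eps:=\{f=\eps\,a\cdot x\}$ has a center $c_\eps$. Since $D\neq0$ on $\Gamma$, the Hausdorff distance from $\Gamma_\eps$ to $\Gamma$ is $O(\eps)$, and so $c_\eps=O(\eps)$. Pass to a sequence $\eps\to0$ along which $2c_\eps/\eps$ has a limit $m(a)$.

Let $x\in\Gamma$ have outer normal $n_x$, so that $-x$ has outer normal $-n_x$. Choose $x_\eps\in\Gamma_\eps$ with $x_\eps-x=O(\eps)$. Expand $f$ to first order at $x$ and at $-x$, and evaluate at the points $x_\eps$ and $2c_\eps-x_\eps$ of $\Gamma_\eps$. This gives
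\begin{align*}
n_x\cdot(x_\eps-x)&=\eps\,\frac{a\cdot x}{|D(x)|}+o(\eps),\\
n_x\cdot\big(2c_\eps-(x_\eps-x)\big)&=\eps\,\frac{a\cdot x}{|D(-x)|}+o(\eps).
\end{align*}
Adding, we get $n_x\cdot m(a)=\beta(x)\,a\cdot x$, where $\beta(x):=|D(x)|^{-1}+|D(-x)|^{-1}>0$. Letting $a$ run through a basis, we find a constant matrix $A$ with $An_x=\beta(x)\,x$ on $\Gamma$. This matrix is invertible, because $\Gamma$ spans $\R^2$.

Thus $A^{-1}x$ is a positive multiple of $n_x$, and the form $A^{-1}x\cdot dx$ vanishes along $\Gamma$. Its integral is a nonzero constant times the product of the enclosed area and the antisymmetric part of $A^{-1}$. So $A^{-1}$ is symmetric, and $A^{-1}x\cdot x$ is a positive constant on $\Gamma$. Hence $\Gamma$ is an ellipse.
\end{proof}

\begin{prop}\label{prop:local}
Suppose $f$ has a strict minimum, and all its admissible sections are centrally symmetric. Then the graph of $f$ lies on a quadric near its lowest point.
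\end{prop}

\begin{proof}
Let the minimum value be $0$, and choose $b>0$ so that the constants in $(0,b]$ are admissible. Let $S$ be the part of the graph where $0<f<b$. By Lemma \ref{lem:ellipse}, admissible planes meet the graph in ellipses.

Fix $X_0\in S$. Let $H_3$ be the horizontal plane through $X_0$, and pick a point $O\in H_3$ above the graph. Tilt $H_3$ slightly about two different lines through $O$ to get admissible planes $H_1,H_2$. The three ellipses $E_i$ cut out by the $H_i$ meet pairwise in two points, six distinct points in all. Choose $X\in E_3$ different from $X_0$ and from these six.

Polynomials of degree at most two on $\R^3$ form a space of dimension ten. So some such $\Phi\ne0$ vanishes at $X$, at both points of $E_1\cap E_2$, and at three further points of each of $E_1$ and $E_2$. Vanishing at five points of an ellipse, $\Phi$ vanishes on all of it, so $\Phi=0$ on $E_1\cup E_2$. A plane through $X$ near $H_3$ cuts the graph in an ellipse that contains $X$ and four other points of $E_1\cup E_2$. So $\Phi$ vanishes on that ellipse as well. These planes cover a neighborhood of $X_0$, and therefore $\Phi=0$ on $S$ near $X_0$.

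No open piece of $S$ is planar, since it contains a horizontal elliptical arc and is not horizontal. Two quadrics that share a nonplanar piece of surface coincide. As $S$ is connected, it lies on a single quadric, and so does its closure.
\end{proof}

\section{Continuation by Corners}\label{sec:corner}

It remains to show that a $C^1$ surface cannot leave a positively curved quadric without acquiring a skew loop.

\begin{prop}[Corner Lemma]\label{prop:corner}
Let $f$ be $C^1$ and $f_0$ be smooth near $0\in\R^2$, and let the graph of $f_0$ lie on a positively curved quadric. Suppose $f=f_0$ on an open disc $B$ with $0\in\partial B$, but not on any neighborhood of $0$. Then the graph of $f$ carries a skew loop which is as smooth as $f$.
\end{prop}

On the paraboloid $z=|x|^2/2$, the function $G$ vanishes identically for bodies of constant width. We will let a corner of such a body protrude from $B$. The corner reads the gradient of $f-f_0$ at one point over a whole interval of directions, and this outweighs the effect of the short arcs next to it.

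Fix the constants
\[
a:=\pi/16,\qquad\kappa:=2\sin 2a\,\sin a,
\]
and let $I:=[\omega-2a,\omega+2a]$, where $\omega$ is either $a$ or $-a$. Recall that a function $h\in C^2(\S^1)$ with $r:=h+h''\ge0$ is the support function of a compact convex set. Its only boundary point with outer normal $n(\theta)$ is $\gamma(\theta)=h\,n+h'e$, and $\gamma'=r\,e$.

\begin{lem}\label{lem:width}
There is a smooth support function $h_*$ with $h_*(\theta)+h_*(\theta+\pi)=2$, whose boundary curve $\gamma_*$ and radius of curvature $r_*$ both vanish exactly on $I$.
\end{lem}

\begin{proof}
Rotate so that $I$ is centered at $0$. Since $\int_I\cos\theta\,d\theta<1$, there is a smooth even function $u$ on $[-\pi/2,\pi/2]$, vanishing near the endpoints, with
\[
u=-1\text{ on }I,\qquad|u|<1\text{ off }I,\qquad\int_{-\pi/2}^{\pi/2}u\cos\theta\,d\theta=0.
\]
Extend it by $u(\theta+\pi)=-u(\theta)$. Set $r_*:=1+u$ and $\gamma_*(\theta):=\int_0^\theta r_*e$. The function $u\,e$ is $\pi$-periodic with mean zero, so $\gamma_*(\theta)-\gamma_*(\theta+\pi)=2n(\theta)$. Thus $\gamma_*$ is a closed convex curve, which rests at $0$ on $I$ and is regular elsewhere. Take $h_*:=\gamma_*\cdot n$.
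\end{proof}

Next we prescribe $G$, up to a constant, on a small piece of any positively curved quadric. For a function $f$, write $f^\rho(x):=\rho^{-2}f(\rho x)$.

\begin{lem}\label{lem:prescribe}
Suppose the graph of $f_0=|x|^2/2+O(|x|^3)$ lies on a quadric, and fix a sufficiently small $\rho>0$. For all sufficiently small $p\in\R^2$ and all sufficiently $C^1$-small $\pi$-periodic functions $g$, there are a constant $c$ and a convex body in $\{|x|<3\}$, with $C^2$ support function and boundary curve $\gamma$, such that:
\begin{enumerate}
\item $\gamma=p$ on $I$. For each $\delta>0$, $|\gamma(\theta)-p|$ has a positive lower bound on $\{\operatorname{dist}(\theta,I)\ge\delta\}$ that is independent of $p$ and $g$.
\item $G_0(\theta):=\big(\nabla f_0^\rho(\gamma(\theta))-\nabla f_0^\rho(\gamma(\theta+\pi))\big)\cdot e(\theta)$ equals $g(\theta)+c$.
\item $\int_0^\pi(g+c)\,\mu\,d\theta=0$ for some continuous $\mu$ with $|\mu-2|<\kappa/\pi$.
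\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth $\chi$ that vanishes near $I$ and has $\chi(\theta)+\chi(\theta+\pi)=1$. For a $\pi$-periodic $C^2$ function $\psi$ of mean zero, put
\[
h:=h_*+p\cdot n+\chi\psi,\qquad\text{so that}\qquad\gamma=\gamma_*+p+\chi\psi\,n+(\chi\psi)'e .
\]
The map $\nabla f_0^\rho(x)$ is smooth in $(\rho,x)$, and equals $x$ at $\rho=0$. So $G_0-g-c$ is a $C^1$ function of $(\psi,c,\rho,p,g)$ near $0$, with values in the Banach space of $\pi$-periodic $C^1$ functions. At $\rho=0$ we have
\[
G_0=h'(\theta)+h'(\theta+\pi)=\psi'.
\]
Since $(\psi,c)\mapsto\psi'-c$ is an isomorphism onto that space, the implicit function theorem solves (2), with $\psi\to0$ in $C^2$ as $(\rho,p,g)\to0$.

Both $r_*$ and $|\gamma_*|$ are bounded away from zero on the support of $\chi$. So for small $\psi$ we have $r=h+h''\ge0$, and (1) holds. The body lies in $\{|x|<3\}$ because $|\gamma_*|\le2$.

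For (3), apply Lemma \ref{lem:potential} to $f_0^\rho$, scaling the equation of the quadric so that $\lambda(0)=1$. Then $\lambda\to1$ uniformly on $\{|x|\le3\}$ as $\rho\to0$. By the symmetry of $P$, the function $P(\gamma(\theta),\gamma(\theta+\pi))$ is $\pi$-periodic, and its derivative is $\mu G_0$, where
\[
\mu:=\lambda(\gamma(\theta+\pi))\,r(\theta)+\lambda(\gamma(\theta))\,r(\theta+\pi).
\]
Finally, $r(\theta)+r(\theta+\pi)=2+\psi+\psi''$, so $\mu$ is as close to $2$ as we like.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:corner}}]
After an affine change of coordinates preserving vertical lines, and after shrinking $B$, we may assume that $f_0=|x|^2/2+O(|x|^3)$ and that $B$ is centered on the negative $x_1$-axis. Consider the convex cone
\[
C:=\{x:\ x\cdot n(\theta)\le0\text{ for all }|\theta|\le a\},
\]
on which $x_1\le-|x|\sin a$. Replace $f,f_0$ by $f^\rho,f_0^\rho$, which dilates $B$ by $1/\rho$. We fix $\rho$ so small that Lemma \ref{lem:prescribe} applies for both choices of $I$, both functions are defined on $\{|x|<5\}$, and $B$ contains $C\cap\{0<|x|\le4\}$. Put $w:=f-f_0$.

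\emph{Step 1: Placing the corner.} For small $t>0$, the set
\[
K_t:=\big((t,0)+C\big)\cap\{|x|\le4\}
\]
is a compact convex neighborhood of $0$. As $t\to0$, the compact sets $K_t\setminus B$ decrease to $\{0\}$. Let $p$ maximize $|\nabla w|$ on $K_t$, and put $v:=\nabla w(p)$ and $\eta:=|v|$. Then $\eta>0$, since $w$ does not vanish identically near $0$. So $p\in K_t\setminus B$. As $\nabla w(0)=0$, both $p$ and $\eta$ tend to $0$ with $t$.

We have $\int_Iv\cdot e\,d\theta=2\sin2a\;v\cdot e(\omega)$, and $|v\cdot e(\omega)|\ge\eta\sin a$ for at least one of $\omega=\pm a$. So we can choose $I$ and a sign $s=\pm1$ with
\begin{equation}\label{eq:gain}
s\int_Iv\cdot e\,d\theta\ge\kappa\eta .
\end{equation}

\emph{Step 2: Choosing the body.} Let $\delta:=\kappa/32$. From now on we treat $\theta$ modulo $\pi$. Fix a smooth function $b$ with $0\le b\le1$, equal to $1$ within distance $\delta$ of $\partial I$, and to $0$ beyond distance $2\delta$. Define a smooth $\pi$-periodic function by
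\[
g:=s\eta\,b-(1-b)\,v\cdot e\quad\text{on }I,\qquad g:=s\eta\,b\quad\text{elsewhere}.
\]
Then $|g|\le\eta$ and $\|g\|_{C^1}=O(\eta)$. Since $\int_0^\pi b\le8\delta$, \eqref{eq:gain} gives
\[
s\int_0^\pi g\,d\theta\le-\kappa\eta+16\delta\eta=-\kappa\eta/2 .
\]
For small $t$, Lemma \ref{lem:prescribe} applies to $p$ and $g$, and yields $\gamma$, $c$ and $\mu$. We have
\[
s\int_0^\pi g\,\mu\,d\theta<-\kappa\eta+\pi\cdot\frac{\kappa}{\pi}\cdot\eta=0,
\]
so conclusion (3) of that lemma forces $sc>0$.

\emph{Step 3: The sign of $G$.} Since $I\supset[-a,a]$, the body lies in $p+C$, and hence in $K_t$. So $|\nabla w|\le\eta$ along $\gamma$. For the function $f$, we have $G=g+c+E$, where
\[
E(\theta):=\big(\nabla w(\gamma(\theta))-\nabla w(\gamma(\theta+\pi))\big)\cdot e(\theta).
\]
Take $t$ so small that the diameter of $K_t\setminus B$ is less than the bound in conclusion (1). Then all points of $\gamma$ whose normal angle in $\S^1$ is at distance $\ge\delta$ from $I$ lie in $B$, where $\nabla w=0$. Consequently, modulo $\pi$,
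\[
E=v\cdot e\ \text{ on }I,\qquad|E|\le\eta\ \text{ everywhere},\qquad E=0\ \text{ at distance}\ge\delta\text{ from }I.
\]
On $I$ we get $s(g+E)=b\,(\eta+s\,v\cdot e)\ge0$. Off $I$, either $b=1$ or $E=0$, and again $s(g+E)\ge0$. Thus $sG\ge sc>0$ on all antipodal triples, and Lemma \ref{lem:test} gives the skew loop.
\end{proof}

\begin{proof}[\textbf{Proof of $3\Rightarrow1$ in Theorem \ref{thm:main}}]
By Propositions \ref{prop:section} and \ref{prop:local}, a neighborhood of the lowest point of the cap lies on a quadric $Q$. By Note \ref{note:types}, $Q$ has positive curvature. Let $V\subset M$ be the interior of $F^{-1}(Q)$, which is nonempty.

If $V\neq M$, then $V$ has a boundary point, because $M$ is connected. The surface is tangent to $Q$ there, by continuity of tangent planes. So near that point the surface and $Q$ are graphs of functions $f$ and $f_0$ over a common plane, and $V$ corresponds to the interior of $\{f=f_0\}$. Pick a point of $V$ very near the boundary point, and let $B$ be the largest open disc about it contained in $V$. Some point of $\partial B$ is not in $V$. Proposition \ref{prop:corner}, applied at that point, produces a $C^k$ skew loop, contrary to hypothesis. So $V=M$.
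\end{proof}

\appendix

\section{Saddles with Skew Loops}

Simple connectivity cannot be dropped from Theorem \ref{thm:saddle}. The graph $z=\log|x|$ over the punctured plane is complete and negatively curved, and its gradient $x/|x|^2$ is injective. It crosses horizontal planes along circles and is neither a cylinder nor a quadric, so it carries a skew loop by \cite{sol12}.

Injectivity cannot be dropped either, if one allows a flat point. The monkey saddle $z=\operatorname{Re}(x_1+ix_2)^3$ has $K<0$ away from the origin, where its Gauss map branches. Solomon \cite{sol10} announced that it carries nearly circular skew loops. To see one, take the support function $h=1+\eps\sin3\theta$, with $0<\eps<1/8$. In complex notation $\gamma=(h+ih')e^{i\theta}$, and
\[
G=3\operatorname{Re}\big(ie^{i\theta}(\gamma(\theta)^2-\gamma(\theta+\pi)^2)\big)=-12\eps\,(\sin^23\theta+3\cos^23\theta)<0 .
\]

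\section{Open Problems}

A closed $C^2$ surface always has a convex cap, but a closed $C^1$ surface need not. So Theorem \ref{thm:main} does not answer the following.

\begin{question}
Does every closed $C^1$ surface without a convex cap carry a skew loop?
\end{question}

The monkey saddle has a flat point, and our proof of Theorem \ref{thm:saddle} uses the hemisphere in an essential way. We do not know whether strictly negative curvature can replace the hypotheses on the Gauss map.

\begin{question}
Can a simply connected $C^2$ surface with $K<0$ everywhere carry a skew loop?
\end{question}

\section{Historical Notes}

The route from asymmetric sections to skew loops, and from symmetric sections to quadrics, is that of \cite{GS}. Proposition \ref{prop:section} plays the role of the cylinder lemma and stretching argument there, which require positively curved $C^2$ sections. Characterizations of quadrics by symmetric sections are due to Brunn, Blaschke and Olovjanischnikoff. Differentiating the center of a tilted section, as in Lemma \ref{lem:ellipse}, is a device of Solomon \cite{sol12}. The two-point function of Lemma \ref{lem:potential}, and the use of its critical points to find parallel tangents, come from White \cite{white} and Tabachnikov \cite{tab}.

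Legendrian lifts of plane curves were studied systematically by Arnold \cite{arnold}; see also \cite{ng}. The count in Lemma \ref{lem:tb} is a form of his identity expressing the number of double points as $J^+-J^-$. We know of no earlier application of these ideas to skew loops.

\begin{thebibliography}{99}

\bibitem{arnold} V.~I. Arnold, \emph{Topological Invariants of Plane Curves and Caustics}, University Lecture Series 5, Amer. Math. Soc., 1994.

\bibitem{ben} D.~Bennequin, Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque} 107--108 (1983), 87--161.

\bibitem{geiges} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem{ghomi} M.~Ghomi, Nonexistence of skew loops on ellipsoids, \emph{Proc. Amer. Math. Soc.} 133 (2005), 3687--3690.

\bibitem{GS} M.~Ghomi and B.~Solomon, Skew loops and quadric surfaces, \emph{Comment. Math. Helv.} 77 (2002), 767--782.

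\bibitem{ng} L.~Ng, Plane curves and contact geometry, arXiv:math/0503162.

\bibitem{rock} R.~T. Rockafellar, \emph{Convex Analysis}, Princeton Univ. Press, 1970.

\bibitem{schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge Univ. Press, 2014.

\bibitem{segre} B.~Segre, Sulle coppie di tangenti fra loro parallele relative ad una curva chiusa sghemba, in \emph{Hommage au Professeur Lucien Godeaux}, Louvain, 1968, 141--167.

\bibitem{SS} J.-P. Sha and B.~Solomon, No skew branes on non-degenerate hyperquadrics, \emph{Math. Z.} 257 (2007); arXiv:math/0412197.

\bibitem{sol10} B.~Solomon, Negative curvature obstructs small skewloops, Amer. Math. Soc. meeting abstract 1064-53-349 (2010).

\bibitem{sol12} B.~Solomon, Surfaces with central convex cross-sections, \emph{Comment. Math. Helv.} 87 (2012), 243--270.

\bibitem{tab} S.~Tabachnikov, On skew loops, skew branes and quadratic hypersurfaces, \emph{Mosc. Math. J.} 3 (2003), 681--690.

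\bibitem{white} J.~H. White, Global properties of immersions into Euclidean spheres, \emph{Indiana Univ. Math. J.} 20 (1971), 1187--1194.

\end{thebibliography}

\end{document}
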